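# Scale-free localization in non-unitary quantum walks: exact solution in one dimension and breakdown in higher dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A single gain-loss defect was recently reported to produce scale-free localized states in both one- and two-dimensional quantum walks. We solve the one-dimensional walk on every ring of odd length $L$. Its spectrum becomes complex through $L$ simultaneous exceptional points at $\cosh\gamma_c=1/\sin\theta$, bound states appear at $\cosh\gamma_b=1/\sin^2\theta$, and the localization lengths follow in closed form. We then prove that the effect is not universal. Consider any finite-range walk in $d\ge2$ with any local defect. Away from finitely many energies, the imaginary parts of the quasienergies are smaller than $1/L$ by a power of $L$, unless the Fermi surface contains a hyperplane. Conversely, such a hyperplane at a regular energy does produce scale-free states. For the proposed two-dimensional walk with $0<\theta<\pi/4$ and all but finitely many defect strengths, every eigenvalue other than the bound states satisfies $|\mathrm{Im}E|=O(L^{-16/15})$.

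*Introduction.—*A non-Hermitian defect on a few sites can reshape all the eigenstates of a chain. The quasienergies acquire imaginary parts of order $1/L$, and the decay lengths grow in proportion to $L$ [1–3]. This scale-free localization is generic in one dimension (1D) [2,3], and Ref. [2] lists higher dimensions as an open problem. Ref. [4] determines the bound states of a complex impurity on square and cubic lattices and studies finite samples numerically.

Zhang *et al.* [5] brought the problem to quantum walks (QWs). In 1D they found a pseudo-Hermitian (PH) transition, whose boundary they obtained from small rings, and a bound-state transition, whose boundary they fitted. From numerical eigenstates of a two-dimensional (2D) walk they concluded that scale-free localization is universal.

In this work we first derive both 1D boundaries and the localization lengths. Our main result then identifies what controls the effect in higher dimensions, namely whether the Fermi surface has a flat piece. The same geometric condition governs a different resolvent estimate of Lukkarinen [6]. A related result for Hermitian systems is the equidistribution of almost all eigenfunctions of a point scatterer on a torus [7]. Our bound needs no assumption on curvature, van Hove points or band crossings. We use it to show that the 2D walk of Ref. [5] generically has no scale-free eigenvalues. The longer proofs are in the Supplemental Material.

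*Model.—*The 1D walk of Ref. [5], on a ring of $L$ sites, is
$$U=D^{-1}SRDSR .$$
Here $R=e^{-i\theta\sigma_y}$ is the coin, and $S$ moves the coin state $|0\rangle$ right and $|1\rangle$ left. The defect $D$ equals $e^{\gamma\sigma_z}$ at the origin and $1$ elsewhere. We take $0<\theta<\pi/2$ and $\gamma>0$, and write $c=\cos\theta$, $s=\sin\theta$. Eigenvalues are $\lambda=e^{-iE}$.

A Bloch wave with group velocity $v$ and a small $\mathrm{Im}E$ decays over a length $\xi\simeq v/|\mathrm{Im}E|$. Following Refs. [2,3], we therefore call a sequence of eigenvalues *scale-free* if $L|\mathrm{Im}E|$ stays between two positive constants as $L\to\infty$.

*Pseudo-Hermitian transition.—*Define $k$ by $\cos(E/2)=c\cos k$, and set
$$\mu=\tan^2\theta\,(\cosh\gamma-1),\qquad f(k)=\cos Lk+\mu\,\frac{\sin(L-1)k}{\sin k}.$$

**Theorem 1.** *For odd $L\ge3$, the eigenvalues of $U$, with multiplicity, are the roots of*
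$$f(k)^2=1-\tan^2\theta\,\sinh^2\gamma. \tag{1}$$
*Let $\cosh\gamma_c=1/\sin\theta$. For $\gamma<\gamma_c$ all $2L$ quasienergies are real and simple. At $\gamma_c$, $U$ has $L$ Jordan blocks of size two. For $\gamma>\gamma_c$ no quasienergy is real.*

*Proof.* Consider the one-step walk on a ring of $2L$ sites with coin $Re^{-\gamma\sigma_z}$ at site $0$, $Re^{\gamma\sigma_z}$ at site $L$, and $R$ elsewhere. Since $L$ is odd, the even and odd sites are each a copy of the original ring. The square of this walk on the even sites is $DUD^{-1}$.

For an eigenvalue $z=e^{-iE/2}$ with amplitudes $(u_x,v_x)$, the pair $(u_x,v_{x-1})$ is carried across a site with coin $Re^{g\sigma_z}$ by $e^gT_g$, where
$$T_g=\frac1c\begin{pmatrix}z^{-1}&-se^{-g}\\-se^{g}&z\end{pmatrix}.$$
The factors $e^{\pm\gamma}$ cancel around the ring. Put $A_\pm=T_0^{L-1}T_{\pm\gamma}$. Using $T_0^{L-1}\sin k=T_0\sin(L-1)k-\sin(L-2)k$, we find
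$$\det A_\pm=1,\qquad \mathrm{tr}A_\pm=2f,\qquad \det(A_+-A_-)=4\tan^2\theta\sinh^2\gamma .$$
Periodicity requires $\mathrm{tr}A_+A_-=2$. The identity $\det(A_+-A_-)=2-\mathrm{tr}A_+\,\mathrm{tr}A_-+\mathrm{tr}A_+A_-$ turns this into Eq. (1).

For $\gamma\le\gamma_c$, the right side of Eq. (1) is $r^2=1-\mu(\cosh\gamma+1)\ge0$. Hence $\mu<1/2$ and $0\le r<1-\mu$. We have $f(j\pi/L)=(-1)^j(1-\mu)$ for $0<j<L$, and $f(0)=-f(\pi)>1$. So each equation $f=\pm r$ has $L$ simple roots in $(0,\pi)$. These are all its roots, because $f$ has degree $L$ in $\cos k$.

For $\gamma<\gamma_c$ this gives $2L$ distinct eigenvalues on the unit circle. Thus $\det(\lambda-U)$ is a fixed multiple of $\lambda^L(f^2-r^2)$, and by analyticity this identity holds for all $\gamma$.

At $\gamma_c$ every root is double. Two independent eigenvectors would need $A_+A_-=1$. Since $\mathrm{tr}A_\pm=0$, this means $T_\gamma+T_{-\gamma}=0$, which is false.

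For $\gamma>\gamma_c$, $f$ is imaginary and nonzero, so $\cos k$ and $E$ are not real. ∎

*Scale-free localization.—*Between the defects an eigenstate is a sum of two Bloch waves, with decay length $\xi=1/|\mathrm{Im}k|$. Let $\varrho=(\tan^2\theta\sinh^2\gamma-1)^{1/2}$.

**Theorem 2.** *Let $\cosh\gamma_b=1/\sin^2\theta$, and fix $\gamma>\gamma_c$ with $\gamma\ne\gamma_b$. Let $L\to\infty$ through odd values. If $\gamma>\gamma_b$, exactly four eigenvalues converge to bound states, with*
$$E=\pi\pm2i\,\mathrm{arsinh}\frac{c(\mu-1)}{\sqrt{2\mu-1}},\qquad \xi=\frac{2}{\ln(2\mu-1)} .$$
*All other eigenvalues, and all eigenvalues if $\gamma<\gamma_b$, satisfy*
$$\frac L\xi=\mathrm{arsinh}\frac{\varrho}{\sqrt{(1-\mu)^2+\mu^2\cot^2\kappa}}+O(1/L),\qquad \kappa=\mathrm{Re}\,k . \tag{2}$$

*Proof.* Put $\beta=e^{ik}$ with $|\beta|\le1$, and $X=\beta^L$. The equation $f=\pm i\varrho$ becomes
$$1+(2\mu-1)\beta^2=(\beta^2+2\mu-1)X^2\pm2i\varrho(1-\beta^2)X .$$
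The left side has zeros in the open unit disc exactly when $\mu>1$, that is, when $\gamma>\gamma_b$. By Rouché's theorem, each zero $\beta=\pm i(2\mu-1)^{-1/2}$ then attracts one root for each sign of $\varrho$. These are the four bound states.

For $\mu\neq1$ the left side has no zero on the unit circle. So for all other roots $|X|$ is bounded below, and $\mathrm{Im}k=O(1/L)$. Replacing $\beta$ by $e^{i\kappa}$ in the coefficients gives
$$\bar aX^2\mp2i\varrho X+a=0,\qquad a=1-\mu+i\mu\cot\kappa .$$
Its roots are simple, also in the limits $\kappa\to0,\pi$, so the replacement changes them by $O(1/L)$. Their moduli are $\exp[\pm\mathrm{arsinh}(\varrho/|a|)]$, which gives Eq. (2). ∎

*Critical points.—*The value $\gamma_c=\ln\cot(\theta/2)$ agrees, up to the immaterial sign of $\gamma$, with the small-ring formula of Ref. [5]. It is now established for every odd $L$. The relation
$$\cosh\gamma_b=\cosh^2\gamma_c$$
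replaces the fit $\gamma_b\approx1.92\ln(\pi/2\theta)$. At $\theta=\pi/6$ it gives $\gamma_b=\ln(4+\sqrt{15})\approx2.063$, compared with the finite-size estimate $2.09$. By Eq. (2), the limiting value of $L/\xi$ sets in as $(\gamma-\gamma_c)^{1/2}$, and at $\kappa=\pi/2$ it diverges logarithmically as $\gamma\to\gamma_b$.

*Scale-free localization in higher dimensions.—*Let $W$ be any translation-invariant, finite-range unitary walk on $\mathbb Z^d$, $d\ge2$, with $m\times m$ Bloch matrix $W(k)$. A walk with a local defect is $U=WB$, where $B$ is invertible and $B-1=\Pi(B-1)\Pi$. Here $\Pi$ is the orthogonal projector onto the span of finitely many finitely supported states. We place the same $W$ and $B$ on a torus of side $L$.

On the infinite lattice, for $|z|<1$, define the following on the range of $\Pi$:
$$G(z)=\Pi(1-zW)^{-1}\Pi,\qquad \phi=1-G^{-1},\qquad \Delta(z)=\det[1-\phi(z)B].$$
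Up to conventions, $\phi$ is the Schur function of the defect subspace [8]. It extends continuously to $|z|=1$ (Lemma 3). Two sets of energies matter.

- The set $\Sigma$ consists of the $\lambda$ with $|\lambda|\ge1$ and $\Delta(1/\lambda)=0$, together with the reciprocals of the corresponding points for $(W^{-1},B^{-1})$. Its points off the unit circle are the complex bound states. We call its points on the circle *thresholds*.
- The set $\mathcal F$ of *flat energies* consists of the $\lambda$ for which $\det[\lambda-W(k)]$ vanishes on an entire affine hyperplane in $k$-space. It is closed.

**Theorem 3.** *The set $\Sigma$ is finite. Each of its points off the circle attracts as many eigenvalues as its multiplicity, exponentially fast in $L$.*

*There is an $\alpha\in(0,1)$, depending only on $W$, with the following property. For any neighborhood of $\Sigma\cup\mathcal F$ there are constants $C_0,C$ such that, for large $L$, every eigenvalue outside that neighborhood obeys*
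$$|\mathrm{Im}E|\le\eta_L:=C_0L^{-d/(d-\alpha)} . \tag{3}$$
*Its normalized eigenstates satisfy $\|\Pi\psi\|^2\le C\eta_L$. For $\eta_L\le\eta\le1/2$, their weight on Bloch states of $W$ farther than $\eta$ from $\mathrm{Re}E$ is at most*
$$C\,\frac{\eta_L}{\eta}\,\big\|G\big((1-\eta)e^{i\mathrm{Re}E}\big)\big\| . \tag{4}$$

Since $L\eta_L\to0$, these eigenvalues are not scale-free. The function $G$ is bounded except near finitely many energies. Wherever it is bounded or only logarithmically divergent, Eq. (4) shows that the eigenstate is asymptotically a superposition of *defect-free* Bloch waves from a window of width $o(1/L)$.

Thresholds are exceptional. If $B$ is multiplied on the range of $\Pi$ by a complex number $\zeta$, thresholds occur only for $\zeta$ on finitely many curves and points (Sec. S2). **Hence, if $W$ has no flat energy, a generic local defect produces no scale-free eigenvalue at all.**

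Flat energies cannot be omitted from Theorem 3. Call $\lambda_0$ *regular* if $\nabla_k\det[\lambda_0-W(k)]\neq0$ on its Fermi surface.

**Theorem 4.** *Let $\lambda_0$ be flat and regular. There are a one-site state $|a\rangle$, a nonempty open set of $b\in\mathbb C$, and a sequence $L\to\infty$ such that each defect $B=1+(b-1)|a\rangle\langle a|$ has scale-free eigenvalues converging to $\lambda_0$.*

In 1D a Fermi point is itself a hyperplane, so every band energy is flat in this sense. This is the geometric reason why chains are special.

*Two-dimensional quantum walk.—*The 2D walk of Ref. [5] is
$$U_2=D_2^{-1}W_0D_2W_0,\qquad W_0=S_2(R\otimes R).$$
The shift $S_2$ moves the coin states $00,01,10,11$ along $+x,-x,-y,+y$. The defect $D_2$ equals $1\otimes e^{\gamma\sigma_z}$ at the origin and $1$ elsewhere.

**Theorem 5.** *For $\theta\ne\pi/4,\pi/3$ this walk has no flat energy, and Theorem 3 holds with $\alpha=1/8$. If $0<\theta<\pi/4$, then for all but finitely many $\gamma$ it also has no threshold. In that case a fixed number of eigenvalues converge to complex bound states, and all the others satisfy*
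$$|\mathrm{Im}E|\le C_0L^{-16/15}.$$

This range includes the angle $\theta=\pi/6$ used in Ref. [5]. The evidence given there is an inverse participation ratio proportional to $L^{-2}$ and a collapse of rescaled profiles. Standing waves of the defect-free walk can show both features, so those data need not conflict with Theorem 5.

We have not located the finitely many exceptional $\gamma$, so we cannot exclude that a particular value is among them. Even at such a value, scale-free eigenvalues could accumulate only at finitely many energies.

*Conclusion.—*The 1D walk is exactly solvable, and its two transitions are tied by $\cosh\gamma_b=\cosh^2\gamma_c$. Its scale-free localization does not generically extend to higher dimensions. There, a local defect can produce scale-free eigenvalues only at a flat Fermi surface or at finitely many thresholds. We do not claim that the exponent $16/15$ is optimal, and the behavior exactly at a threshold remains open.

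## Supplemental Material

### S1. Green's function estimates

"Definable" means definable in the structure $\mathbb R_{\rm an,exp}$. We use two published results.

**(T1)** If $h(y,k)$ is globally subanalytic and integrable in $k$ for every $y$, then $\int h(y,k)\,dk$ is definable in $y$ [9]. This covers integrands built by algebraic operations and polynomial cutoffs from analytic functions on compact boxes, as ours are.

**(T2)** The structure $\mathbb R_{\rm an,exp}$ is o-minimal [10]. Definability is preserved by algebraic operations, limits and projections. A definable set is a finite union of cells, so a discrete definable set is finite, as is a definable null subset of the circle. In a definable family of real functions of one variable, each member is continuous and monotone on each of a uniformly bounded number of intervals that partition its domain.

Using these facts to bound an oscillatory integral follows the stationary set method of Ref. [11].

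Write $\eta=1-|z|$. Let $K$ be a compact subset of the closed unit disc that contains no $1/\lambda$ with $\lambda\in\mathcal F$. Let $M\ge3$ bound the number of Fourier modes of $\chi(k,z)=\det[1-zW(k)]$.

**Lemma 1.** *With $\alpha=1/(M-1)$, uniformly in $z\in K$ with $|z|<1$ and in hyperplanes $\mathcal H$,*
$$\int_{\mathcal H\cap[-\pi,\pi]^d}\|(1-zW(k))^{-1}\|\,d\sigma\le C\eta^{\alpha-1}. \tag{S1}$$

*Proof.* For $z\in K$, $\chi$ does not vanish identically on $\mathcal H$. On a generic line in $\mathcal H$ through a point $k_0$, it is therefore a nonzero exponential sum with at most $M$ frequencies. By the Vandermonde determinant, some derivative of order $j\le M-1$ along this line is nonzero at $k_0$.

The real or imaginary part of that derivative stays bounded away from zero for nearby points, hyperplanes and $z$, with the direction projected into the nearby hyperplane. By compactness, finitely many such neighborhoods suffice.

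If $j\geq1$ and $|g^{(j)}|\ge1$ on an interval, the set where $|g|\le\delta$ has length at most $C_j\delta^{1/j}$ [12]. Fubini's theorem then gives $\sigma\{|\chi|\le\delta\}\le C\delta^\alpha$. Since $W(k)$ is unitary,
$$\|(1-zW(k))^{-1}\|\le\min(1/\eta,\,2^{m-1}/|\chi|).$$
Integrating the distribution function gives Eq. (S1). ∎

With $\alpha=0$, Eq. (S1) holds trivially for all $|z|<1$. Let $G_L$ and $\phi_L$ denote the torus versions of $G$ and $\phi$.

**Lemma 2.** *On any set of $z$ where Eq. (S1) holds uniformly with some $\alpha\in[0,1)$,*
$$\|G_L(z)-G(z)\|\le C\eta^{\alpha-d}L^{-d}. \tag{S2}$$

*Proof.* For $x\ne0$ put $e=x/|x|$, and consider the kernel
$$g(x)=\int_{[-\pi,\pi]^d}\frac{dk}{(2\pi)^d}\,e^{ik\cdot x}(1-zW(k))^{-1}.$$
Choose $\epsilon>0$, depending only on $W$, so that $\|W(k+i\tau e)-W(k)\|\le\eta/2$ for $0\le\tau\le\epsilon\eta$. By the Neumann series, the shifted resolvent has at most twice the norm of the unshifted one. Shifting the contour, as in the Combes–Thomas method [13], gives
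$$g(x)=e^{-\epsilon\eta|x|}\int e^{i|x|t}H(t)\,dt,\qquad H(t)=\int_{k\cdot e=t}\frac{d\sigma}{(2\pi)^d}\,[1-zW(k+i\epsilon\eta e)]^{-1},$$
where $k$ is restricted to the cube.

By Eq. (S1), $\|H\|\le C\eta^{\alpha-1}$. By (T1), $H$ is definable jointly in $t$, $z$ and an orthonormal frame containing $e$. By (T2), the real and imaginary parts of its entries have a uniformly bounded number of monotone pieces. The total variation of $H$ is therefore at most $C\eta^{\alpha-1}$. Since $H$ has compact support, integration by parts gives
$$\|g(x)\|\le C\eta^{\alpha-1}|x|^{-1}e^{-\epsilon\eta|x|}.$$

The torus kernel is $\sum_{n\in\mathbb Z^d}g(x+nL)$, and only boundedly many $x$ enter $G_L$. For $d\ge2$ and $a>0$ we have $\sum_{n\ne0}|n|^{-1}e^{-a|n|}\le Ca^{1-d}$. Taking $a=\epsilon\eta L/2$ gives Eq. (S2). ∎

Unitarity gives, both on the torus and on $\mathbb Z^d$,
$$(1-|z|^2)\,\Pi(1-zW)^{-1}(1-\bar zW^\dagger)^{-1}\Pi=G+G^\dagger-1. \tag{S3}$$
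Hence $G+G^\dagger\ge1$. It follows that $\|G^{-1}\|\le2$, $\|\phi\|\le1$ and $\|\phi_L-\phi\|\le4\|G_L-G\|$.

**Lemma 3.** *The function $\phi$ extends continuously to the closed disc, and $\Delta$ has finitely many zeros there.*

*Proof.* The entries of $\phi$ are bounded, holomorphic and, by (T1), definable. By (T2), they have radial limits everywhere. The resulting boundary functions are continuous apart from finitely many points, where they have one-sided limits.

A jump would make their Cauchy integral, which is $\phi$, diverge logarithmically. So there is no jump, and $\phi$ is the Poisson integral of a continuous function.

Since $\Delta(0)=1$, the zeros of $\Delta$ are discrete in the open disc and form a null set on the circle. They form a definable set, so there are finitely many. ∎

### S2. Proof of Theorem 3

*Eigenvalues.* Lemma 3 shows that $\Sigma$ is finite. On the torus,
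$$\frac{\det(1-zU)}{\det(1-zW)}=\det[1-(G_L-1)(B-1)]=\det G_L\,\det(1-\phi_LB).$$
So the eigenvalues with $|\lambda|>1$ are the reciprocals of the zeros of $\Delta_L=\det(1-\phi_LB)$.

The Taylor coefficients of $G_L$ and $G$ agree up to an order proportional to $L$. Hence $\Delta_L\to\Delta$ exponentially on compact subsets of the open disc, and Rouché's theorem gives the statement about bound states.

Let $K$ be the closed disc minus the image, under $\lambda\mapsto1/\lambda$, of a slightly smaller open neighborhood of $\Sigma\cup\mathcal F$. On $K$, $|\Delta|$ is bounded below. For $z\in K$ with $1-|z|\ge\eta_L/2$, Eq. (S2) gives
$$\|\phi_L-\phi\|\le CC_0^{\alpha-d}.$$
For large $C_0$, $|\Delta_L|$ is therefore bounded below at these points as well, and so $(1-\phi_LB)^{-1}$ is bounded. This proves Eq. (3) for $|\lambda|>1$. For $|\lambda|<1$, apply the same argument to $W^{-1}B^{-1}$, which is similar to $U^{-1}$.

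*Eigenstates.* Let $U\psi=\lambda\psi$ with $\|\psi\|=1$. Then
$$(1-zW)\psi=(1-z\lambda)\psi+zW(B-1)\psi .$$
Applying $G_L^{-1}\Pi(1-zW)^{-1}$ gives
$$(1-\phi_LB)\Pi\psi=(1-z\lambda)\,G_L^{-1}\Pi(1-zW)^{-1}\psi .$$
We have $G_L^{-1}(G_L+G_L^\dagger-1)(G_L^\dagger)^{-1}=1-\phi_L\phi_L^\dagger\le1$. By Eq. (S3), the right side above therefore has norm at most $|1-z\lambda|/\sqrt{1-|z|^2}$. Choosing $z=(1-\eta_L)e^{i\mathrm{Re}E}$ gives $\|\Pi\psi\|^2\le C\eta_L$.

Next let $u=(B-1)\psi$, so that $(W-\lambda)\psi=-Wu$, and take $z=(1-\eta)e^{i\mathrm{Re}E}$. A Bloch eigenvalue $e^{-i\omega}$ outside the window obeys $|1-ze^{-i\omega}|\le C|e^{-i\omega}-\lambda|$. The weight outside the window is thus at most
$$C\|(1-zW)^{-1}u\|^2\le C\|G_L(z)\|\,\|u\|^2/\eta .$$
Equation (S2) and $\|G\|\ge1/2$ give $\|G_L\|\le C\|G\|$, which proves Eq. (4). Lemma 3 with $B=1$ shows that $G=(1-\phi)^{-1}$ is unbounded near only finitely many energies.

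*Generic defects.* For each $z$ on the circle, $\det[1-\zeta\phi(z)B]=0$ has finitely many solutions $\zeta$. The union of these solutions over $z$ is a definable set of dimension at most one. The same holds for $(W^{-1},B^{-1})$. ∎

### S3. Proof of Theorem 4

An irrational hyperplane is dense in the Brillouin zone, which would force $\det[\lambda_0-W(k)]\equiv0$ and contradict regularity. So the hyperplane is $n\cdot k=\kappa_0$ with $n$ a primitive integer vector.

Choose $L\to\infty$ with $\mathrm{dist}(L\kappa_0,2\pi\mathbb Z)\to0$. Then $L^{d-1}$ allowed momenta lie within $o(1/L)$ of the hyperplane. At each of them, $W(k)$ has an eigenvalue within $o(1/L)$ of $\lambda_0$.

For each coin basis state $|a\rangle$ at the origin, set
$$\Gamma_{a,L}(\zeta)=\langle a|G_L(e^{-\zeta/L}/\lambda_0)|a\rangle,\qquad \mathrm{Re}\,\zeta>0 .$$
At a regular energy the spectral density is analytic, so $G$ is bounded near $1/\lambda_0$. Equation (S2) with $\alpha=0$ then gives $|\Gamma_{a,L}|\le C+C(\mathrm{Re}\,\zeta)^{-d}$, locally uniformly for large $L$. Along a subsequence, these functions converge locally uniformly to holomorphic limits $\Gamma_a$.

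Every Bloch state contributes a nonnegative amount to $\mathrm{Re}\,\Gamma_{a,L}$. For real $\zeta$, the momenta above give $\sum_a\mathrm{Re}\,\Gamma_a(\zeta)\ge1/\zeta$. Some $\Gamma_a$ is therefore unbounded as $\zeta\to0$, and hence nonconstant.

The eigenvalue condition for the rank-one defect is $1-1/\Gamma_{a,L}=1/b$. By the open mapping theorem and Hurwitz's theorem, for an open set of $b$ it has solutions $\zeta_L\to\zeta$ with $\mathrm{Re}\,\zeta>0$. The eigenvalues $\lambda_0e^{\zeta_L/L}$ satisfy $L\,\mathrm{Im}E\to\mathrm{Re}\,\zeta$. ∎

### S4. Proof of Theorem 5

*Dispersion.* Put $p=(k_x-k_y)/2$, $q=(k_x+k_y)/2$, $P=\cos p$, $Q=\cos q$ and $w=\cos\omega$. With $Y_j,Z_j$ the Pauli matrices of the two coin qubits,
$$S_2=e^{-ipZ_2-iqZ_1Z_2}.$$
In the eigenbasis $|\sigma,\tau\rangle$ of $Y_1,Y_2$, the coin is diagonal with entries $e^{-i\theta(\sigma+\tau)}$. The principal minors of $S_2$ of sizes one and three equal $PQ$. Those of size two equal $Q^2$, $P^2$ or $P^2+Q^2-1$, for pairs differing in $\tau$, in both labels, or in $\sigma$, respectively. Expanding in these minors gives $\det(1-e^{i\omega}W_0)=4e^{2i\omega}\mathcal D$, where
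$$\begin{aligned}\mathcal D&=w^2-c^2-2c^2wPQ+c^2P^2+\cos2\theta\,Q^2\\&=c^2(P-wQ)^2+s^2\sin^2q-(1-c^2Q^2)\sin^2\omega .\end{aligned}$$

*No flat energies.* As a function of $k$, $\mathcal D$ has nine Fourier modes. For $\theta\ne\pi/4$, all four modes $e^{\pm ik_x\pm ik_y}$ have nonzero coefficients. On a line not parallel to an axis, one of them alone carries the highest frequency, so $\mathcal D$ cannot vanish identically there.

By the symmetry $k_x\leftrightarrow k_y$, it remains to consider lines of constant $k_x$. The coefficient of $\sin k_y$ is $\tfrac12s^2\sin k_x$. This forces $k_x=0$, up to the symmetry $k\to k+(\pi,\pi)$, $w\to-w$. The other two coefficients then give $2c^2w=3c^2-1$ and $w^2=c^2$. The only solution with $0<c<1$ is $c=1/2$, that is, $\theta=\pi/3$.

Lemma 1 therefore applies to $W_0$ with $\alpha=1/8$. The identity
$$2(1-z^2W_0^2)^{-1}=(1-zW_0)^{-1}+(1+zW_0)^{-1}$$
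transfers Eq. (S1) to $W=W_0^2$. Finally, $U_2=WB$ with the local defect $B=(W^{-1}D_2^{-1}W)(W_0^{-1}D_2W_0)$. This proves the first assertion, with $d/(d-\alpha)=16/15$.

*Threshold equation.* On $\mathbb Z^2$, the two factors of $B$ act on opposite sublattices, which $W$ does not mix. Hence
$$\Delta=\prod_\pm\det(1-\phi_0e^{\pm\gamma Z_2}),$$
where $\phi_0$ and $G_0$ refer to the four coin states at the origin. The function for $(W^{-1},B^{-1})$ is $\overline{\Delta(\bar z)}$, which gives the same thresholds.

Set $z=e^{2i\omega}$. Odd powers of $W_0$ do not return to the origin, so $G_0$ is the Brillouin-zone average $\langle(1-e^{i\omega}W_0)^{-1}\rangle$. Conjugation by $Y_1$ or $Y_2$ only changes signs of $p$ and $q$, so $G_0$ is diagonal in the basis $|\sigma,\tau\rangle$. Complex conjugation exchanges the blocks $\sigma=\pm$ and reverses real $\omega$. It therefore suffices to treat $\sigma=+$.

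Let $\phi_\pm$ be the entries of $\phi_0$ in this block, and let $F_\pm=(1+\phi_\pm)/(1-\phi_\pm)$. A threshold is a real solution $\omega$ of
$$1+\phi_+\phi_-=(\phi_++\phi_-)\cosh\gamma. \tag{S4}$$
For finite $F_\pm$, this reads $F_+F_-=\coth^2(\gamma/2)$. Cramer's rule and the minors above give $F_\pm=i\langle N_\pm/\mathcal D\rangle$, with
$$\begin{aligned}N_+&=(PQ-w)\sin\omega+sc\,[(P-wQ)^2+Q^2\sin^2\omega-\sin^2q],\\N_-&=(PQ\cos2\theta-w)\sin\omega+sc\,\sin^2p .\end{aligned}$$

Now assume $0<\theta<\pi/4$. Solving $\mathcal D=\sin p\,\partial_P\mathcal D=\sin q\,\partial_Q\mathcal D=0$ shows that the Fermi curve is singular only at
$$\omega\equiv0,\ \pm\theta,\ \pm2\theta,\ \pi/2\pmod\pi .$$
These points cut the circle into six arcs. On each arc $F_\pm$ is analytic, and
$$\rho_\pm:=\mathrm{Re}F_\pm=\pi\langle|N_\pm|\,\delta(\mathcal D)\rangle .$$
We show that $J=\mathrm{Im}(F_+F_-)=\rho_+\mathrm{Im}F_-+\rho_-\mathrm{Im}F_+$ vanishes identically on none of them.

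*Step 1: positivity.* For $0<|\omega|\le\pi/2$, the Fermi curve has a regular arc through $Q=1$, $P=\cos(|\omega|+\theta)/c$. Each of $\mathcal D$ and $N_\pm$ is a quadratic form in $(P,Q)$ plus a constant. The coefficients of $P^2$ and $Q^2$ show that neither $N_\pm$ is a multiple of $\mathcal D$.

Suppose $w^2\ne c^2$. A common linear factor $\ell(P,Q)$ would bring with it the independent common factor $\ell(-P,-Q)$, forcing proportionality. So $N_\pm$ vanishes on no arc of the Fermi curve. If $w^2=c^2$, the curve consists of two distinct real lines through $P=Q=0$, and $N_\pm$ cannot vanish on both.

Thus $\mathrm{Re}F_\pm$ is bounded below near every real $\omega\not\equiv0$. In particular, $\phi_\pm\ne-1$ there.

*Step 2: arcs ending at $\omega_0=\pm2\theta$.* The only singular point at this energy is $k=0$. There $\partial_P\mathcal D=4s^2c^2>0$, $\partial_Q\mathcal D=2s^2\cos2\theta>0$ and $\partial_w\mathcal D=-2s^2\neq0$. So it is a nondegenerate extremum of a simple band.

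By the Morse lemma, $\rho_\pm=r_\pm$ on one side of $\omega_0$, and $\rho_\pm=r_\pm+b_\pm$ on the side where the small Fermi pocket exists. Here $r_\pm$ and $b_\pm$ are analytic at $\omega_0$. By Step 1, they are positive on the pocket side.

The Hilbert transform gives $\mathrm{Im}F_\pm=\nu b_\pm\ln|\omega-\omega_0|$ plus an analytic function, with a common constant $\nu\ne0$. On either side, therefore,
$$J=\nu(\rho_+b_-+\rho_-b_+)\ln|\omega-\omega_0|+\text{analytic}.$$
The coefficient of the logarithm is an analytic germ that is positive on the pocket side. Hence $J\not\equiv0$ on the four arcs ending at $\pm2\theta$.

*Step 3: arcs ending at $0$.* At $\omega=0$, $\mathcal D$ vanishes only at $k=0$. For $\omega=i\eta$ and small $k$, we have $\mathcal D\gtrsim p^4+q^2+\eta^2$ and $|N_\pm|\lesssim p^2+q^2+\eta$. So $|N_\pm/\mathcal D|\lesssim(p^4+q^2)^{-1/2}$, which is integrable. By dominated convergence and Lemma 3, $F_\pm$ is finite and continuous at $0$. In particular, $\phi_\pm\neq1$ there.

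At $\omega=0$ we have $\mathcal D=c^2|P-Q-i\tan\theta\sin q|^2$, and
$$F_+(0)=\frac{i(s^2-I)}{sc},\qquad I=\Big\langle\frac{s^2\sin^2q}{\mathcal D}\Big\rangle .$$
The average over $p$ follows from $\langle(\zeta-P)^{-1}\rangle_p=(\zeta^2-1)^{-1/2}$ and gives
$$I=s\,\big\langle\mathrm{Re}\,(1-i\sin2\theta\cot q)^{-1/2}\big\rangle_q .$$
Since $\cot q$ is Cauchy distributed, averaging amounts to setting $\cot q=i$. Thus $I=s/(s+c)$, and
$$F_+(0)=i\,\frac{s-c}{s+c}\ne0 .$$

For small real $\omega$, rescale $p=|\omega|^{1/2}\tilde p$ and $q=|\omega|\tilde q$. The second form of $\mathcal D$ confines the Fermi curve to bounded $\tilde p,\tilde q$. On bounded sets, with convergence of derivatives,
$$\frac{\mathcal D}{\omega^2}\to\frac{c^2\tilde p^4}4+s^2\tilde q^2-s^2,\qquad \frac{N_-}{|\omega|}\to sc\,\tilde p^2-2s^2\,\mathrm{sgn}\,\omega,$$
while $N_+=O(\omega^2)$. The limiting Fermi curve is regular, and the limit of $N_-/|\omega|$ does not vanish identically on it. Hence $\rho_-\asymp|\omega|^{1/2}$ and $\rho_+=O(|\omega|^{3/2})$. It follows that $|J|\asymp|\omega|^{1/2}$, which settles the remaining two arcs.

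*Step 4: conclusion.* On each arc, $J$ is analytic, definable and not identically zero, so it has finitely many zeros. A threshold must lie at one of these zeros or at one of the six singular energies.

At each such point, Eq. (S4) fixes at most one value of $\cosh\gamma$ unless $\{\phi_+,\phi_-\}=\{1,-1\}$. Steps 1 and 3 exclude that case. So thresholds occur for only finitely many $\gamma$, and Theorem 3 completes the proof. ∎

## References

[1] L. Li, C. H. Lee, and J. Gong, Commun. Phys. **4**, 42 (2021).

[2] C.-X. Guo, X. Wang, H. Hu, and S. Chen, Phys. Rev. B **107**, 134121 (2023).

[3] B. Li, H.-R. Wang, F. Song, and Z. Wang, Phys. Rev. B **108**, L161409 (2023).

[4] E. T. Kokkinakis, I. Komis, K. G. Makris, and E. N. Economou, arXiv:2511.17390.

[5] H. Zhang, L. Xiao, C.-X. Guo, Q. Lin, and P. Xue, arXiv:2610.31067.

[6] J. Lukkarinen, arXiv:math-ph/0604049.

[7] Z. Rudnick and H. Ueberschär, Commun. Math. Phys. **316**, 763 (2012).

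[8] J. Bourgain, F. A. Grünbaum, L. Velázquez, and J. Wilkening, Commun. Math. Phys. **329**, 1031 (2014).

[9] G. Comte, J.-M. Lion, and J.-P. Rolin, Illinois J. Math. **44**, 884 (2000); R. Cluckers and D. J. Miller, Duke Math. J. **156**, 311 (2011).

[10] L. van den Dries, A. Macintyre, and D. Marker, Ann. of Math. **140**, 183 (1994); L. van den Dries, *Tame Topology and O-minimal Structures* (Cambridge University Press, 1998), Chaps. 3 and 4.

[11] S. Basu, S. Guo, R. Zhang, and P. Zorin-Kranich, arXiv:2103.08844.

[12] A. Carbery, M. Christ, and J. Wright, J. Amer. Math. Soc. **12**, 981 (1999).

[13] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).
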